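\documentclass[a4paper]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\aci}[1]{\mathcal{A}(#1)}
\newcommand{\rev}[1]{\widetilde{#1}}

\begin{document}
\title{Binary words of every length avoiding abelian fifth powers cyclically}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
A word $w$ avoids abelian $N$-powers cyclically when $w^\omega$ has no abelian $N$-power of period less than
$\abs{w}$. Denote by $\aci{2}$ the smallest $N$ for which binary words with this property exist in every length.
Peltomäki and Whiteland showed that $5 \leq \aci{2} \leq 8$ and asked if $\aci{2} = 5$.

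We prove that $\aci{2} = 5$. The words are built from prefix normal palindromes that avoid abelian $4$-powers.

\medskip\noindent
{\footnotesize\emph{Keywords}: abelian power, cyclic avoidance, circular word, prefix normal word, palindrome}
\end{abstract}

\section{Introduction}
The study of repetitions in words goes back to Thue \cite{Thue}, who found infinite words without squares over three
letters and without cubes over two letters. In the abelian version of the problem, one forbids $N$ consecutive blocks
that are permutations of each other. Such a factor is an \emph{abelian $N$-power}, and the length of a block is its
\emph{period}. The smallest avoidable exponent is known for every alphabet. It is $4$ for two letters and $3$ for
three letters by Dekking \cite{Dekking}, and it is $2$ for four letters by Keränen \cite{Keranen}. See \cite{CMRS} for
later work on the binary case and \cite{FP} for a survey.

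New difficulties appear when the two ends of a word are joined. Avoidance is then no longer inherited by factors, so
each length has to be treated separately, and some lengths may be exceptional \cite{Currie02}. Peltomäki and Whiteland
\cite{PW} studied a strong form of this problem. They say that $w$ avoids abelian $N$-powers \emph{cyclically} if
$w^\omega = ww\dotsm$ contains no abelian $N$-power of period less than $\abs{w}$, and they write $\aci{k}$ for the
smallest $N$ such that words of every length with this property exist over $k$ letters. Their main theorem states that
\[
  5 \leq \aci{2} \leq 8, \qquad 3 \leq \aci{3} \leq 4, \qquad 2 \leq \aci{4} \leq 3, \qquad
  \aci{k} = 2 \text{ for } k \geq 5,
\]
and they ask whether the lower bounds are the true values. As far as we know, none of the bounds has been improved
since. We settle the binary case.

\begin{theorem}\label{thm:main}
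  We have $\aci{2} = 5$.
\end{theorem}

The lower bound and the lengths up to $400$ are covered by two finite computations reported in \cite{PW}; see
Proposition~\ref{prp:known}. Our contribution is the following result, whose proof needs no computer.

\begin{theorem}\label{thm:long}
  For every $n > 400$, some binary word of length $n$ avoids abelian $5$-powers cyclically.
\end{theorem}

The bound $8$ is obtained in \cite{PW} by joining a prefix of a Dekking-type word, in which $0$ is the more frequent
letter, to its reversed complement. We keep the idea of opposing two letter frequencies. An arbitrary prefix, however,
gives little control over the seams. We instead construct abelian $4$-free palindromes of almost any prescribed length
that are \emph{prefix normal}: no factor has more letters $1$ than the prefix of the same length. For such a
palindrome, a fixed word of length $41$ with many letters $1$ is enough to close the cycle, because a block that
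covers this word has more letters $1$ than a block inside the palindrome.

Section~\ref{sec:prelim} fixes the notation and states the results that we use. The palindromes are constructed in
Section~\ref{sec:palindromes}, and both theorems are proved in Section~\ref{sec:value}. Section~\ref{sec:future}
comments on the cases that remain open.

\section{Preliminaries}\label{sec:prelim}
All words are over $\{0,1\}$. We write $\abs{u}_a$ for the number of letters $a$ in $u$ and set
\[
  \psi(u) = (\abs{u}_0, \abs{u}_1), \qquad \Delta(u) = \abs{u}_0 - \abs{u}_1.
\]
The notation $u \sim v$ means that $\psi(u) = \psi(v)$. The reversal of $u$ is $\rev{u}$, and the \emph{complement} of
$u$ is obtained by exchanging $0$ and $1$. \emph{Positions} lie between letters: position $p$ comes after the first
$p$ letters, and $u[p,q]$ is the factor between the positions $p$ and $q$. The \emph{mirror image} of position $p$ is
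$\abs{u} - p$. An occurrence of an abelian $N$-power $u_0 \dotsm u_{N-1}$ of period $m \geq 1$ has \emph{blocks} $u_k$
and \emph{cut points} $p_k = p_0 + km$, $0 \leq k \leq N$, the block $u_k$ lying between $p_k$ and $p_{k+1}$. A word
with no such occurrence is \emph{abelian $N$-free}.

We take the next two statements from \cite{PW}.

\begin{lemma}[{\cite[Sect.~2]{PW}}]\label{lem:half}
  If an abelian $N$-power of period $m$ occurs in $w^\omega$ and $\abs{w}/2 \leq m < \abs{w}$, then so does an abelian
  $N$-power of period $\abs{w} - m$.
\end{lemma}

\begin{proposition}[{\cite[Sects.~4 and~6]{PW}}]\label{prp:known}
  No binary word of length $8$ avoids abelian $4$-powers cyclically. For each $n$ with $1 \leq n \leq 400$, the fixed
  point of Justin's morphism $0 \mapsto 00001$, $1 \mapsto 01111$ has a factor of length $n$ that avoids abelian
  $5$-powers cyclically.
\end{proposition}

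The following notion is due to Fici and Lipták \cite{FL}. Prefix normal palindromes are studied in \cite{FKN} and
infinite prefix normal words in \cite{CLR}.

\begin{definition}
  Let $F_u(t) = \abs{u[0,t]}_1$. The word $u$ is \emph{prefix normal} if $\abs{v}_1 \leq F_u(\abs{v})$ for every
  factor $v$ of $u$.
\end{definition}

If $u$ is a palindrome and $a + b + c = \abs{u}$, then $u[b,b+a]$ has $\abs{u}_1 - F_u(b) - F_u(c)$ letters $1$. Hence
a palindrome $u$ is prefix normal if and only if
\begin{equation}\label{eq:triple}
  F_u(a) + F_u(b) + F_u(c) \geq \abs{u}_1 \qquad \text{whenever } a + b + c = \abs{u}.
\end{equation}

Throughout the paper, $\sigma$ is the morphism $0 \mapsto 1000$, $1 \mapsto 110$, the reversal of Dekking's morphism.
The vectors $\psi(\sigma(0))$ and $\psi(\sigma(1))$ are linearly independent, so $\sigma(u) \sim \sigma(v)$ implies
$u \sim v$.

\begin{definition}
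  An \emph{expansion} of a word $W$ is obtained by replacing each $0$ by $1000$, replacing each $1$ by either $110$ or
  $101$, and appending a final letter $1$. The substituted words are the \emph{pieces} of the expansion.
\end{definition}

Let $f(u)$ be the residue of $\abs{u}_0 + 2\abs{u}_1$ modulo $5$. The \emph{class} of position $p$ of an expansion $E$
is $f(E[0,p])$. With the classes shown as subscripts, the pieces read
\begin{equation}\label{eq:classes}
  {}_0\,1\,{}_2\,0\,{}_3\,0\,{}_4\,0\,{}_0, \qquad {}_0\,1\,{}_2\,1\,{}_4\,0\,{}_0, \qquad
  {}_0\,1\,{}_2\,0\,{}_3\,1\,{}_0.
\end{equation}
In particular, no position has class $1$. The next lemma is Currie's extension \cite{Currie04} of the argument of
Dekking \cite{Dekking}. We recall the proof because we build on it.

\begin{lemma}\label{lem:dekking}
  Every expansion of an abelian $4$-free word is abelian $4$-free.
\end{lemma}
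\begin{proof}
  The classes of the five cut points of an abelian $4$-power form an arithmetic progression modulo $5$ that omits $1$,
  so they are equal. By \eqref{eq:classes}, the cut points can be moved to boundaries of pieces by moving all of them
  over the same word: back over $1$ or $10$ for the classes $2$ and $3$, and forward over $0$ for the class $4$. This
  produces an abelian $4$-power in the original word.
\end{proof}

\section{Prefix Normal Palindromes Avoiding Abelian $4$-powers}\label{sec:palindromes}
In this section, we construct the palindromes needed for Theorem~\ref{thm:long}. Iterating a morphism yields only a
sparse set of lengths, so after each iteration we insert up to three letters $1$ near both ends.

\begin{definition}
  A word $W$ is \emph{good} if
  \begin{enumerate}[(i)]
    \item $W = U0\rev{U}$ for a word $U$ beginning with $11$;
    \item $W$ is prefix normal;
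    \item $W$ is abelian $4$-free, and $W0$ is not an abelian $4$-power.
  \end{enumerate}
\end{definition}

For a good word $W = U0\rev{U}$, set
\[
  \Sigma(W) = \sigma(U) \, 10001 \, \rev{\sigma(U)}.
\]
This is the expansion of $W$ that uses $110$ in the first half and $101$ in the second half. It begins with $110110$.
For $0 \leq r \leq 3$, let $\Sigma_r(W)$ be the palindrome obtained by replacing this prefix by $x_r$ and the suffix
$011011$ by $\rev{x_r}$, where
\[
  x_0 = 110110, \qquad x_1 = 1110110, \qquad x_2 = 11101110, \qquad x_3 = 111011101.
\]
Thus $\Sigma_0 = \Sigma$, and
\begin{equation}\label{eq:parikh}
  \psi(\Sigma_r(W)) = \psi(\sigma(W)) + (0, 2r+1).
\end{equation}
Let $I_0 = I_1 = \emptyset$, $I_2 = \{4\}$, and $I_3 = \{4,5,8\}$. The prefixes of length $p$ of $\Sigma_r(W)$ and
$1^r \Sigma(W) 1^r$ are abelian equivalent unless $p$ or its mirror image is in $I_r$. The prefix of $\Sigma_r(W)$ has
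one letter $1$ fewer in the first case and one more in the second.

Our goal is the following proposition.

\begin{proposition}\label{prp:lengths}
  For every integer $N \geq 209$, there is a good word $W$ with central factor $000$ such that
  $N - 19 \leq \abs{\Sigma^2(W)} \leq N$.
\end{proposition}

We first show, in three steps, that the maps $\Sigma_r$ preserve goodness.

\begin{lemma}\label{lem:normal}
  If $W$ is good, then $\Sigma(W)$ is prefix normal.
\end{lemma}
\begin{proof}
  Clearly $W0$ is prefix normal. We claim that so is $T = \sigma(W0)$. Given a factor $z$ of $T$ containing $1$, it is
  enough to find a prefix $z'$ of $T$ with $\abs{z'}_0 \leq \abs{z}_0$ and $\abs{z'}_1 \geq \abs{z}_1$. After deleting
  letters $0$ from the ends of $z$ and extending it over adjacent letters $1$, we have $z = \sigma(v) 1^{1+a}$, where
  $a$ is a letter and $va$ is a factor of $W0$. Let $v'a'$, with $a'$ a letter, be the prefix of $W0$ of length
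  $\abs{va}$, and put $z' = \sigma(v') 1^{1+a'}$. The claim follows from
  \[
    \abs{z'}_0 = 3\abs{v'} - 2\abs{v'}_1 \leq 3\abs{v} - 2\abs{v}_1 = \abs{z}_0, \qquad
    \abs{z'}_1 = \abs{v'a'} + \abs{v'a'}_1 \geq \abs{va} + \abs{va}_1 = \abs{z}_1.
  \]

  The word $V = \Sigma(W)$ arises from a prefix of $T$ by changing $110$ to $101$ in the second half. Hence
  $F_V(t) \leq F_T(t)$, with equality for $t \leq \abs{V}/2$. In \eqref{eq:triple}, we may assume that
  $a, b \leq \abs{V}/2$, and then
  \[
    \abs{V}_1 - F_V(c) = F_V(a+b) \leq F_T(a+b) \leq F_T(a) + F_T(b) = F_V(a) + F_V(b). \qedhere
  \]
\end{proof}

\begin{lemma}\label{lem:free}
  If $W$ is good and $0 \leq r \leq 3$, then $\Sigma_r(W)$ is abelian $4$-free and $\Sigma_r(W)0$ is not an abelian
  $4$-power.
\end{lemma}
\begin{proof}
  Write $V = \Sigma(W)$ and $F = F_V$. Let $E$ be the expansion of $W$ that equals $V$ if $r \leq 1$, and is otherwise
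  obtained from $V$ by changing the prefix $110110$ to $101110$ (if $r = 2$) or $101101$ (if $r = 3$) and changing the
  suffix symmetrically. Then $\Sigma_r(W) = 1^r E 1^r$, except that for $r = 3$ the two letters around position $4$
  are transposed, as are those around its mirror image.

  Call the positions less than $r$, the position $4$ if $r = 3$, and their mirror images \emph{irregular}. Give
  position $p$ of $\Sigma_r(W)$ the class $f(\Sigma_r(W)[0,p]) - 2r$. A regular position $p$ has the class of position
  $p - r$ of $E$, which is not $1$. The classes of a position and of its mirror image add up to $2$.

  Since $W$ begins with $110$ or $1110$, the word $\Sigma_r(W)$ begins with $x_r 10001 ab$ or $x_r 11010001 ab$ for
  letters $a, b$ with $ab \neq 11$. Counting letters in these prefixes shows that
  \begin{equation}\label{eq:short}
    \text{if $r \geq 1$, no abelian $4$-power in $\Sigma_r(W)0$ has both $p_0 \leq 4$ and $p_1 \leq 8$.}
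  \end{equation}

  Suppose that $u_0u_1u_2u_3$ is an abelian $4$-power of period $m$ in $\Sigma_r(W)$. Put $c = \abs{u_0}_1$ and
  $\gamma = f(u_0)$. As $E$ is abelian $4$-free by Lemma~\ref{lem:dekking}, some cut point is irregular, and by
  symmetry we may assume that it is at most $4$. By \eqref{eq:short}, this point is $p_0$, and $p_1 \geq 9$. Thus
  $m \geq 5$, and \eqref{eq:short} applied to the mirror image of the power shows that $p_3$ is at distance at least
  $9$ from the end. Hence $p_1$, $p_2$, and $p_3$ avoid $I_r$ and its mirror image. With $q_k = p_k - r$, we get
  $u_1 \sim V[q_1,q_2]$ and $u_2 \sim V[q_2,q_3]$. Lemma~\ref{lem:normal} gives $c \leq F(m)$ and $2c \leq F(2m)$.

  \emph{Case 1: $p_0 = r - j$ with $j \geq 1$.} Now $u_0 \sim 1^j V[0,m-j]$. Since $j + F(m-j) = c \leq F(m)$, position
  $m$ of $V$ is preceded by $1^j$, and it has class $\gamma$. It lies in the first half of $V$, where the piece $101$
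  is not used. Therefore \eqref{eq:classes} gives
  \begin{equation}\label{eq:gamma}
    \gamma = 4, \qquad \text{or} \qquad \gamma = 2 \text{ and } j = 1.
  \end{equation}
  In the same way, $j + F(2m-j) = 2c \leq F(2m)$ shows that position $2m$ of $V$ is preceded by $1$ and has class
  $2\gamma$. A position of class $3$ is preceded by $0$, so $\gamma \neq 4$. We conclude that $\gamma = 2$, that $p_0$
  has class $3$, and that $p_4$ has class $1$.

  \emph{Case 2: $r = 3$ and $p_0 = 4$.} Now $p_0$ has class $1$ and $u_0 0 \sim V[0,m+1]$, so $F(m+1) = c$. By prefix
  normality, the factors $V[q_1,q_2]$ and $V[q_2,q_3]$ are both preceded and followed by $0$. Thus the class
  $1 + \gamma$ of $q_1$ is not $2$, and the class $1 + 2\gamma$ of $q_2$ is $3$ or $4$. This forces $\gamma = 4$, so
  $p_1, p_2, p_3, p_4$ have the classes $0, 4, 3, 2$.

  If $p_4$ is irregular, then the mirror image of the power also falls under one of the two cases. It has the same
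  $\gamma$, so it falls under the same case, and the classes of $p_0$ and $p_4$ add up to $2$. This is false in both
  cases. Hence $p_4$ is regular, and we are in Case~2.

  As $q_4$ has class $2$, we have $u_3 \sim V[q_3,q_4]$. By \eqref{eq:classes} and the letters $0$ found above, $q_1$
  is a boundary of pieces, $q_2$ follows the prefix $100$ of a piece $1000$, and $q_3$ follows the prefix $10$ of a
  piece $1000$. So $V[0,q_4]$ is an expansion of a prefix $v_0 \, v_1 0 \, v_2 0 \, v_3$ of $W$, where
  $\sigma(v_0) \sim u_0 0$ and $\sigma(v_k 0) \sim u_k 0$ for $k = 1, 2, 3$. It follows that
  $v = v_0 \cdot v_1 0 \cdot v_2 0 \cdot v_3 0$ is an abelian $4$-power. If $q_4 = \abs{V}$, then $v = W0$. Otherwise
  $q_4$ is followed by $00$, because $q_3$ is followed by $00$ and $V[q_3+2,q_4+2]$ has at most $c$ letters $1$. Then
  $v$ is a prefix of $W$. Both alternatives contradict the goodness of $W$, so $\Sigma_r(W)$ is abelian $4$-free.

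  Suppose finally that the whole word $\Sigma_r(W)0$ is an abelian $4$-power, and keep the above notation. Modulo $5$,
  we have $4\gamma = 4r + 3$, that is, $\gamma = r + 2$. If $r = 0$, then the regular position $p_3$ has class $1$, and
  if $r = 1$, then the regular position $p_1$ has class $1$. Thus $r \geq 2$, and $m \geq 9$ by \eqref{eq:short}. The
  derivation of \eqref{eq:gamma} used only the first two blocks, so it applies with $j = r$ and gives $\gamma = 4$ and
  $r = 2$. But then $p_3$ avoids the mirror image of $I_2$, and the rest of Case~1 gives $\gamma \neq 4$.
\end{proof}

\begin{lemma}\label{lem:good}
  If $W$ is good and $0 \leq r \leq 3$, then $\Sigma_r(W)$ is good.
\end{lemma}
\begin{proof}
  Only prefix normality remains to be shown. If $V$ is a prefix normal palindrome, then so is $1V1$: a factor of
  length $t \geq 1$ that is neither a prefix nor a suffix has at most $F_V(t) \leq 1 + F_V(t-1)$ letters $1$. Hence
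  $1^r \Sigma(W) 1^r$ is prefix normal, and \eqref{eq:triple} holds for $\Sigma_r(W)$ when $a, b, c \notin I_r$. If,
  say, $a \in I_r$, then the prefix of length $a = 4$, $5$, or $8$ has respectively $3$, $4$, or $6$ letters $1$. No
  factor of that length has more, since $1111$ does not occur by Lemma~\ref{lem:free}. So \eqref{eq:triple} holds in
  this case too.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prp:lengths}]
  The following words $S_1, \ldots, S_9$ are good by inspection:
  \begin{gather*}
    11011, \quad 1110111, \quad 1100011, \quad 111000111, \quad 11101010111, \quad 11010001011, \\
    1110100010111, \quad 111011000110111, \quad 11101110001110111.
  \end{gather*}
  Put $S_{10} = \Sigma(S_1)$, so that $\psi(S_{10}) = (7,10)$. Each difference $\psi(S_{l+1}) - \psi(S_l)$ is $(0,2)$
  or $(2,-2)$. Let $a_k = \abs{\sigma^k(1)}$. Since $\psi(\sigma^2(0)) = (10,5)$ and $\psi(\sigma^2(1)) = (5,5)$, we
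  have $\abs{\sigma^k(0)} \leq 2a_k$ for $k \geq 2$. By \eqref{eq:parikh}, it follows that
  $\abs{\Sigma^k(S_{l+1})} - \abs{\Sigma^k(S_l)} \leq 2a_k$. As $\abs{\Sigma^3(S_1)} = 209$ and
  $\Sigma^k(S_{10}) = \Sigma^{k+1}(S_1)$, there exist $k \geq 3$ and $l$ such that
  $0 \leq N - \abs{\Sigma^k(S_l)} < 2a_k$.

  We have $a_2 = 10$ and $a_{j+1} \leq 4a_j$, so the greedy algorithm gives
  \[
    N - \abs{\Sigma^k(S_l)} = \rho + \sum_{j=2}^{k-1} 2 r_j a_j, \qquad 0 \leq r_j \leq 3, \quad 0 \leq \rho \leq 19.
  \]
  The word $W = \Sigma_{r_2} \circ \dotsb \circ \Sigma_{r_{k-1}}(S_l)$ is good and has central factor $000$. By
  \eqref{eq:parikh}, we have $\abs{\Sigma^2(W)} = N - \rho$.
\end{proof}

\section{Value of $\aci{2}$}\label{sec:value}
This section contains the proofs of Theorems~\ref{thm:main} and~\ref{thm:long}. We begin with the construction. Let
\[
  Z = 11101110111 \cdot 0010 \cdot 11101110111 \cdot 0100 \cdot 11101110111.
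\]
This palindrome has length $41$ and contains $29$ letters $1$. Table~\ref{tbl:d} lists the numbers
$d(t) = -\Delta(Z[0,t])$. They satisfy
\begin{equation}\label{eq:d}
  d(41-t) = 17 - d(t) \qquad \text{and} \qquad t \leq 3d(t) \leq t + 10.
\end{equation}

\begin{table}[ht]
\centering\small\setlength{\tabcolsep}{3.6pt}
\begin{tabular}{c|*{21}{r}}
  $t$    & 0&1&2&3&4&5&6&7&8&9&10&11&12&13&14&15&16&17&18&19&20\\
  $d(t)$ & 0&1&2&3&2&3&4&5&4&5&6&7&6&5&6&5&6&7&8&7&8\\ \hline
  $t$    & 21&22&23&24&25&26&27&28&29&30&31&32&33&34&35&36&37&38&39&40&41\\
  $d(t)$ & 9&10&9&10&11&12&11&12&11&10&11&12&13&12&13&14&15&14&15&16&17
\end{tabular}
\caption{The function $d$.}\label{tbl:d}
\end{table}

Fix $n > 400$. Proposition~\ref{prp:lengths} with $N = n - 22$ gives a good word $W$ with central factor $000$ such
that $X = \Sigma^2(W)$ satisfies $0 \leq \abs{X} + 41 - n \leq 19$. Choose $i$ and $j$ with $i + j = \abs{X} + 41 - n$
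according to Table~\ref{tbl:ij}.

\begin{table}[ht]
\centering\small\setlength{\tabcolsep}{3.6pt}
\begin{tabular}{c|*{20}{r}}
  $i+j$ & 0&1&2&3&4&5&6&7&8&9&10&11&12&13&14&15&16&17&18&19\\ \hline
  $i$   & 0&0&1&1&2&1&0&1&4&4&5&5&4&5&4&5&5&2&0&4\\
  $j$   & 0&1&1&2&2&4&6&6&4&5&5&6&8&8&10&10&11&15&18&15
\end{tabular}
\caption{The choice of $i$ and $j$.}\label{tbl:ij}
\end{table}

The first half of $X$, together with the central letter, is a prefix of $\sigma^2(W)$. The latter is a product of the
words
\[
  B = \sigma^2(1) = 1101101000 \qquad \text{and} \qquad C = \sigma^2(0) = 110100010001000,
\]
and $X$ begins with $BBB$ or $BBC$. To \emph{trim} $k$ letters from the beginning of $X$, we delete its first $k$
letters. If $k = 0$, $8$, $10$, or $18$, we also change to $101$ the piece $110$ that starts at position $0$, $10$,
$10$, or $20$ of $X$, respectively. The position between the two transposed letters is then called \emph{altered}.
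Trimming from the end is the mirror image of this operation. Let $Y$ be obtained from $X$ by trimming $i$ letters from
the beginning and $j$ letters from the end, and set
\[
  w = YZ.
\]
Then $\abs{w} = n$ and $\abs{Y} \geq 360$. We shall prove that $w$ avoids abelian $5$-powers cyclically.

Write $H(t) = \Delta(X[0,t])$. The word $X$ is good, so every factor $u$ of $X$ satisfies
\begin{equation}\label{eq:H}
  \Delta(u) \geq H(\abs{u}); \qquad \text{in particular,} \quad H(s+t) \geq H(s) + H(t).
\end{equation}

\begin{lemma}\label{lem:basic}
  The following statements hold.
  \begin{enumerate}[(i)]
    \item The central factor of length $41$ of $X$ is the complement of $Z$.
    \item The words $Y$ and $Z$ are abelian $4$-free.
    \item Every factor $u$ of $X$ or $Y$ satisfies $\Delta(u) \geq -3$. Moreover, $-3 \leq H(i), H(j) \leq 0$.
    \item The numbers $\abs{w}$ and $\abs{w}_1$ are not both even.
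  \end{enumerate}
\end{lemma}
\begin{proof}
  The word $\Sigma(W)$ has central factor $00010001000$, whose pieces in $X$ spell
  $(1000)^3 110 (1000)^3 101 (1000)^3$. Deleting the first letter gives (i), and so $Z$ is abelian $4$-free. The word
  $Y$ is a factor of an expansion of $\Sigma(W)$, so Lemma~\ref{lem:dekking} completes the proof of (ii).

  We have $\Delta(B) = 0$ and $\Delta(C) = 5$, and $\Delta \geq -3$ on the prefixes of $B$ and $C$. Thus
  $H(t) \geq -3$ for $t \leq (\abs{X}+1)/2$. By (i), $H((\abs{X}-1)/2) \geq -3 + d(20) = 5$. Now \eqref{eq:H} extends
  the bound $-3$ to all prefixes and then to all factors of $X$. Consider the change of $110$ to $101$ at the
  beginning. It increases $\Delta$ on a factor ending at the altered position. A factor starting there can be extended
  to the left by $10$ without affecting $\Delta$. The other end is symmetric, so the bound holds for $Y$. Finally,
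  $\Delta \leq 0$ on the prefixes of $BB$. This proves (iii).

  The number $\abs{X}$ is odd and $\abs{X}_1$ is even. If $n$ is even, then so is $i + j$, and Table~\ref{tbl:ij} has
  been chosen so that $F_X(i) + F_X(j)$ is then even. Hence $\abs{w}_1 = \abs{X}_1 - F_X(i) - F_X(j) + 29$ is odd.
\end{proof}

For the rest of the section, we consider an abelian $5$-power $u_0 \dotsm u_4$ in $\dotsm YZYZ \dotsm$ with period
$m \leq n/2$ and cut points $p_0, \ldots, p_5$. Notice that $m < \abs{Y} - 8$. \emph{Copies} of $Y$ and $Z$ refer to
this factorization. A cut point is \emph{marked} if it lies strictly inside a copy of $Z$, and a block is \emph{inner}
if it is contained in a copy of $Y$. The next three subsections exclude all placements of the cut points. Reversal
preserves $Z$ and exchanges the roles of $i$ and $j$.

\subsection{Two Cut Points in One Copy of $Z$}
Here the period is short, and only the letters near $Z$ matter. Table~\ref{tbl:G} gives the values of $\Delta$ on the
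short prefixes of a trimmed word, or equivalently on its short suffixes. Entries that we do not need are omitted. The
last row applies when $X$ begins with $BBC$.

\begin{table}[ht]
\centering\small\setlength{\tabcolsep}{3.6pt}
\begin{tabular}{l|l|*{13}{r}}
  trimmed & prefix & 1&2&3&4&5&6&7&8&9&10&11&12&13\\ \hline
  $0, 10$ & $10111010$      & $-1$&0&$-1$&$-2$&$-3$&$-2$&$-3$&$-2$\\
  $1, 11$ & $10110100$      & $-1$&0&$-1$&$-2$&$-1$&$-2$&$-1$&0\\
  $2$     & $0110100011011$ & 1&0&$-1$&0&$-1$&0&1&2&1&0&1&0&$-1$\\
  $4$     & $1010001101101$ & $-1$&0&$-1$&0&1&2&1&0&1&0&$-1$&0&$-1$\\
  $5, 15$ & $01000110$      & 1&0&1&2&3&2&1&2\\
  $6$     & $10001101$      & $-1$&0&1&2&1&0&1&0\\
  $8, 18$ & $001011101000$  & 1&2&1&2&1&0&$-1$&0&$-1$&0&1&2\\
  $18$    & $001011000100$  & 1&2&1&2&1&0&1&2&3&2&3&4
\end{tabular}
\caption{The values of $\Delta$ on the prefixes of lengths $1, 2, \ldots$ after trimming.}\label{tbl:G}
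\end{table}

\begin{lemma}\label{lem:two}
  No copy of $Z$ contains two marked cut points.
\end{lemma}
\begin{proof}
  Suppose that a copy does. Then $m \leq 39$, so the other cut points lie in this copy or in the two adjacent copies of
  $Y$. Let the first marked point be at position $t$ of $Z$, and put $\delta = -\Delta(u_0) = d(t+m) - d(t)$. Let
  $G(k)$ be the value of $\Delta$ on the suffix of length $k$ of $Y$. If at least $k \geq 1$ cut points precede the
  first marked one, then $t \leq m$ and
  \begin{equation}\label{eq:G}
    G(km - t) = d(t) - k\delta.
  \end{equation}

  Assume first that there is at most one unmarked cut point on each side. Since $Z$ is abelian $4$-free, the marked
  points are $p_1, \ldots, p_4$, and we have $t < m$ and $t + 3m < 41 < t + 4m$. Thus $9 \leq m \leq 13$. By
  Table~\ref{tbl:d}, the values of $d$ at the four marked points are in arithmetic progression only for
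  $(t,m) = (1,13)$. Then $\delta = 5$ and $G(12) = -4$, contrary to Lemma~\ref{lem:basic}(iii).

  Up to reversal, we may therefore assume that at least two cut points precede the first marked one. Then $u_0$ is
  inner, so $\delta \leq 3$, and \eqref{eq:d} gives $m \leq 3\delta + 10$. Moreover, \eqref{eq:G} implies that
  \begin{equation}\label{eq:trivial}
    \abs{d(t) - \delta} \leq m - t.
  \end{equation}

  Let $\delta \leq 1$. By Table~\ref{tbl:d}, the only pairs $(t,m)$ satisfying \eqref{eq:trivial} are those in the
  first five rows below, and all have $\delta = 1$. For the first four pairs, the values $d(t), d(t+m), \ldots$ stop
  being in arithmetic progression, inside $Z$, after $3$, $2$, $3$, and $3$ terms. Hence at least $3$, $4$, $3$, and
  $3$ cut points precede the first marked one.

  Let $\delta \in \{2,3\}$. Then $u_0u_1$ is not a factor of $Y$, so the first marked point is $p_2$. The pairs that
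  satisfy \eqref{eq:trivial} and have either $t + 2m > 41$ or $d(t+2m) = d(t) + 2\delta$ are
  \[
    (1,4),\ (2,4),\ (3,4),\ (4,4),\ (1,5),\ (3,9),\ (7,11),\ (8,11),\ (9,11),\ (2,6),\ (5,9),\ (11,19).
  \]
  For the first eight, $d(t+3m) \neq d(t) + 3\delta$. For $(9,11)$, the block $u_4$ consists of $Z[31,41]$ and one more
  letter, so $\Delta(u_4) \leq -5$. The last three pairs remain.

  For the eight surviving pairs, \eqref{eq:G} requires the following values.
  \[
    \begin{array}{l|l}
      (t,m)   & \text{required values} \\ \hline
      (1,1)   & G(2) = -2 \\
      (1,3)   & G(5) = -1,\ G(8) = -2 \\
      (2,3)   & G(4) = 0,\ G(7) = -1 \\
      (3,5)   & G(2) = 2,\ G(12) = 0 \\
      (6,9)   & G(3) = 3 \\
      (2,6)   & G(4) = 0,\ G(10) = -2 \\
      (5,9)   & G(4) = 0,\ G(13) = -3 \\
      (11,19) & G(8) = 4
    \end{array}
  \]
  No row of Table~\ref{tbl:G} meets the requirements of any of these pairs.
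\end{proof}

\subsection{Inner Blocks}
We now use prefix normality to exclude inner blocks. The delicate case is a power that covers a copy of $Y$ and
protrudes slightly at both ends. For this case, we need to know that the beginning of $X$ can be modified in several
ways without creating abelian $4$-powers.

\begin{lemma}\label{lem:extend}
  Let $-1 \leq k \leq 3$ and $-1 \leq r \leq 2$. There is a word $z$ with $\psi(z) = \psi(BB) + (k, 2k+r)$ such that
  $z \, X[20, \abs{X}-20]$ is abelian $4$-free.
\end{lemma}
\begin{proof}
  For $0 \leq k, r \leq 3$, the good word $\Sigma_r(\Sigma_k(W))$ equals
  $z_{k,r} \, X[20,\abs{X}-20] \, \rev{z_{k,r}}$, where $z_{k,r}$ is $\sigma(x_k)$ with its prefix $x_0$ replaced by
  $x_r$. As $\psi(z_{k,r}) = \psi(BB) + (k, 2k+r)$, this settles the cases with $k, r \geq 0$. If $k \geq 0$ and
  $r = -1$, delete the first letter of $z_{k,0}$. If $k = -1$, delete the prefix $1101$ or $110$ of $z_{0,0}$ for
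  $r = -1$ or $0$, and the prefix $11101$ or $1110$ of $z_{0,3}$ for $r = 1$ or $2$.
\end{proof}

\begin{lemma}\label{lem:inner}
  No block is inner.
\end{lemma}
\begin{proof}
  Suppose that some block is inner. At most one of its ends is an altered position, because $m < \abs{Y} - 8$. By
  \eqref{eq:H}, all blocks therefore satisfy
  \begin{equation}\label{eq:inner}
    \Delta(u_k) \geq H(m) - 2.
  \end{equation}

  Let $\beta$ be a prefix of $Y$ of length at most $m$. Then $\Delta(\beta) = H(b) - H(i) \leq H(b) + 3$, where
  $b = i + \abs{\beta}$, or $b = i + \abs{\beta} - 2$ if $\beta$ ends at an altered position. Similarly, a suffix
  $\alpha$ of $Y$ of length at most $m$ has $\Delta(\alpha) \leq H(a) + 3$ for some $a \leq j + \abs{\alpha}$. Also,
  $H(s) \leq H(m) - H(m-s) \leq H(m) + 3$ for all $s \leq m$. Recall that $i + j \leq 19$. A block of the form
  $\alpha Z \beta$ would thus have
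  \[
    \Delta(\alpha Z \beta) \leq H(a) + H(b) + 6 - 17 \leq H(a+b) - 11 \leq H(m) - 8.
  \]
  A block $y\beta$, where $y$ is a suffix of $Z$ of length at least $21$, would have
  \[
    \Delta(y\beta) \leq -9 + H(b) + 3 \leq H(m) - 3,
  \]
  and the same holds for a block $\alpha \rev{y}$. By \eqref{eq:inner}, there are no blocks of these forms.

  A marked point divides $Z$ into two parts, one of length at least $21$. In view of Lemma~\ref{lem:two}, the points
  $p_1, \ldots, p_4$ are therefore unmarked, and they lie in one copy of $Y$. As $Y$ is abelian $4$-free, $p_0$ and
  $p_5$ lie outside this copy, at distance at most $20$ from it. Hence $m > \abs{Y}/5 \geq 72$, and $p_1$ and $p_4$ are
  at distance more than $50$ from the ends of the copy.

  Let $t$ be the number of letters of $Z$ in $u_0$, and put $q = m - t + i$. Then $u_1u_2u_3 = X[q,q+3m]$ and
  \[
    \psi(u_0) = \psi(X[0,q]) + v, \qquad \text{where } v = \psi(Z[0,t]) - \psi(X[0,i]).
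  \]
  If $t \geq i$, then \eqref{eq:H} gives $H(q) + H(t-i) \leq H(m) \leq \Delta(u_1) = H(q) - d(t) - H(i)$. So either
  $t < i$ or $d(t) \leq -H(i) - H(t-i)$. Writing $v = (k, 2k+r)$, we are left with the following possibilities.
  \[
    \begin{array}{c|l|l}
      i & t & \text{corresponding values of } r \\ \hline
      0 & 1,2,4,5                & 1,2,1,2 \\
      1 & 1,\ldots,6,\ 8         & 0,1,2,0,1,2,1 \\
      2 & 1,\ldots,9             & -1,0,1,-1,0,1,2,0,1 \\
      4 & 1,\ldots,6,\ 8,\ 9     & 0,1,2,0,1,2,1,2 \\
      5 & 1,\ldots,10,\ 12,\ 13  & -1,0,1,-1,0,1,2,0,1,2,1,-1
    \end{array}
  \]
  In all of them, $-1 \leq k \leq 3$ and $-1 \leq r \leq 2$. The word $z$ of Lemma~\ref{lem:extend} satisfies
  $z \, X[20,q] \sim u_0$, so $z \, X[20,q+3m]$ is an abelian $4$-power. This contradicts that lemma.
\end{proof}

\subsection{Periods Close to $n/2$}
In the remaining case, the cut points alternate between $Z$ and the middle of $X$. Both regions are described by the
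function $d$. We use two facts that can be read from Table~\ref{tbl:d}, where $\nu \geq 1$.
\begin{enumerate}[(A)]
  \item If $d(x) > d(x+\nu)$, then $\nu \leq 5$.
  \item If $d(x), d(x+\nu), d(x+2\nu)$ is a nonincreasing arithmetic progression, then $(x, x+\nu, x+2\nu)$ is
        $(11,12,13)$ or $(28,29,30)$, with difference $-1$, or it is $(10,12,14)$, $(12,14,16)$, $(25,27,29)$, or
        $(27,29,31)$, with difference $0$.
\end{enumerate}

\begin{lemma}\label{lem:alternate}
  Some block is inner.
\end{lemma}
\begin{proof}
  Assume that no block is inner. Two consecutive cut points are not both marked, by Lemma~\ref{lem:two} and because
  $m < \abs{Y}$. An unmarked point among $p_1, \ldots, p_4$ is at distance less than $m$ from both ends of its copy of
  $Y$, and hence at distance more than $\abs{Y} - m$ from both. Two consecutive such points would give
  $m > 2(\abs{Y} - m) + 41$, which is false for $m \leq n/2$. So $p_1, \ldots, p_4$ are alternately marked and
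  unmarked. The argument below is symmetric in $i$ and $j$, so we may assume that $p_2$ and $p_4$ are marked.

  Put $\nu = n - 2m$. If $\nu = 0$, then $\psi(w) = 2\psi(u_0)$, contrary to Lemma~\ref{lem:basic}(iv). Thus
  $\nu \geq 1$, and $p_2$ and $p_4$ are at positions $s + \nu$ and $s$ of consecutive copies of $Z$. Let
  $\abs{X} = 2L + 41$, let $p_3$ correspond to position $L + t$ of $X$, and put $h(x) = H(L+x) - H(L)$. By
  Lemma~\ref{lem:basic}, we have $h = d$ on $[0,41]$, while $h(x) \leq 3$ for $x \leq 0$ and $h(x) \geq 14$ for
  $x \geq 41$. The equations $\abs{u_2} = \abs{u_3}$ and $\Delta(u_2) = \Delta(u_3)$ read
  \[
    2t = 2s + \nu + i - j, \qquad 2h(t) + d(s) + d(s+\nu) = 34 + H(i) - H(j).
  \]
  Denoting the left side of the second equation by $R$, we get
  \begin{equation}\label{eq:R}
    \abs{2t - (2s+\nu)} \leq 18, \qquad 31 \leq R \leq 37.
  \end{equation}
  These conditions are invariant under the reflection $t \mapsto 41 - t$, $s \mapsto 41 - s - \nu$.

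  Each of the words $u_0u_1$, $u_1u_2$, $u_2u_3$, $u_3u_4$ is completed to a conjugate of $w$ by the next $\nu$
  letters. The four completing words have a common value $e$ of $\Delta$. Hence
  \[
    e = h(t+\nu) - h(t) = h(t) - h(t-\nu) = d(s) - d(s+\nu),
  \]
  and also $e = d(s+\nu) - d(s+2\nu)$ provided that $s + 2\nu \leq 41$.

  If $t \leq 8$, then $2s + \nu \leq 34$, and \eqref{eq:d} gives $R \leq 10 + 18$. If $2s + \nu \leq 17$, then
  $t \leq 17$ and $R \leq 14 + 12$. Both contradict \eqref{eq:R}. Using the reflection, we obtain $9 \leq t \leq 32$
  and $18 \leq 2s + \nu \leq 64$. In particular, $5 \leq h(t) \leq 12$.

  If $e \leq 0$, then $h(t-\nu) \geq 5$ and $h(t+\nu) \leq 12$. So $(t-\nu, t, t+\nu)$ lies in $[0,41]$ and is listed
  in (B). If $e > 0$, then (A) applies. In either case $\nu \leq 5$, and so $s + 2\nu \leq 41$. Consequently,
  $(s, s+\nu, s+2\nu)$ is listed in (B) whenever $e \geq 0$. There are three cases.
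  \begin{itemize}
    \item If $e = 0$, then $\nu = 2$ and $h(t), d(s) \in \{6,11\}$. The bounds on $R$ force $h(t) \neq d(s)$, and then
          $\abs{2t - (2s+\nu)} \geq 24$.
    \item If $e < 0$, then $\nu = 1$ and, up to reflection, $t = 12$. Thus $s \leq 20$ and $R \leq 12 + 17$.
    \item If $e > 0$, then $\nu = 1$ and, up to reflection, $s = 11$ or $s = 12$. In the former case, $t \leq 20$ and
          $R \leq 16 + 13$. In the latter case, $t \leq 21$ and $R \leq 18 + 11$.
  \end{itemize}
  Each case contradicts \eqref{eq:R}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:long}]
  If $w^\omega$ contains an abelian $5$-power of period less than $n$, then by Lemma~\ref{lem:half} it contains one of
  period at most $n/2$. For such a power, Lemmas~\ref{lem:inner} and~\ref{lem:alternate} contradict each other.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  The first part of Proposition~\ref{prp:known} gives $\aci{2} \geq 5$. Its second part and Theorem~\ref{thm:long}
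  give $\aci{2} \leq 5$.
\end{proof}

\section{Discussion on Future Research}\label{sec:future}
Peltomäki and Whiteland also ask whether every length other than $8$ admits a binary word that avoids abelian
$4$-powers cyclically. We do not answer this question. Each of our words is an abelian $4$-free word followed by a
fixed word of length $41$, so a more careful way of closing the cycle might reach the exponent $4$ for all large
lengths. The present one does not: when $i = 0$, for instance, the seam contains the abelian $4$-power
$0111 \cdot 0111 \cdot 0111 \cdot 1011$.

The values $\aci{3} \in \{3,4\}$ and $\aci{4} \in \{2,3\}$ remain undetermined. Our proof relies on the fact that
binary words of equal length are ordered, up to abelian equivalence, by a single number, and that $\sigma$ keeps
prefixes extremal in this order. A substitute for prefix normality that is preserved by an abelian $3$-free ternary
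morphism would be a natural first step towards $\aci{3} = 3$.

\end{document}
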